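\documentclass[aps,prb,amsmath,amssymb]{revtex4-2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IDS}{\mathcal{N}}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1.} \textit{#2}\par\medskip}

\begin{document}
\title{Zero points of the Loschmidt echo within a single phase of the one-dimensional incommensurate lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time statistics of the single-particle Loschmidt echo of the Aubry-Andr\'e model in the thermodynamic limit. Numerical work suggested that the echo stays above a positive number unless the quench crosses the localization-delocalization transition. We prove that this criterion fails for every quench within one phase, however weak: in every energy window, a positive fraction of the eigenstates have an echo that comes arbitrarily close to zero. We first show that the post-quench energies are rationally independent for almost every initial state. This gives the distribution of the echo in closed form, and shows that its infimum is zero exactly when no overlap with a post-quench eigenstate exceeds $1/2$. For the golden-mean frequency the criterion also fails for the ground state, whose echo has exact zero points inside each phase. The transition is instead marked by the fraction of time that the echo spends below a cutoff $\epsilon$. This fraction is $O(\epsilon)$ within a phase and equals one across the transition.
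\end{abstract}
\maketitle

\section{Introduction}

The Loschmidt echo is the probability that a system returns to its initial state after a sudden change of the Hamiltonian. Its zero points are the basic objects in the theory of dynamical quantum phase transitions \cite{Heyl}, and they are often read as evidence that the quench has crossed an equilibrium critical point. The Aubry-Andr\'e (AA) model \cite{AA} offers a clean test of this reading for a localization transition. Its eigenstates are extended when the potential strength $\Delta$ is below $2$ and localized when it is above $2$.

Yang, Wang, Wang, Gao and Chen \cite{Yang} solved the quenches between $\Delta=0$ and $\Delta=\infty$ and studied the others numerically. They concluded that, whatever the initial eigenstate, the echo has a positive lower bound for a quench within one phase and approaches zero for a quench between the phases. This criterion has been carried over to other disordered and quasiperiodic lattices \cite{Yin,Others}, and the time average of the echo has been proposed as a related signature \cite{Zhou}. Later numerical studies found energy-dependent zero points for some quenches within one phase \cite{Ye,Zhang}. On the rigorous side, Wang and Zhou \cite{WZ} obtained the sharp $t^{-1/2}$ decay of the return amplitude of a single site in the extended phase, which describes a quench across the transition. For quenches within a phase we know of no rigorous result on zero points. Are the reported exceptions effects of a strong quench or a finite size? Is the ground state exempt? What property of the echo does detect the transition?

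We answer these questions for all Diophantine frequencies, with one further arithmetic condition for the ground state that the golden mean satisfies. The exceptions occur for every quench. They come from mirror resonances, known in the spectral theory of the model from the work of Jitomirskaya with Simon \cite{JS} and with Liu \cite{JL}. The new point is that two different potential strengths always resolve some of these resonances differently, and each such resonance halves the largest overlap between the two eigenbases. To pass from overlaps to the echo we prove the rational independence of the energies, which studies of echo statistics usually assume \cite{CVZ}.

Section II reduces all quenches to one form and treats those that cross the transition. Section III derives the distribution of the echo for a general quench within one phase. Section IV shows that zero is approached after an arbitrarily weak quench, and Sec.~V treats the ground state. We conclude in Sec.~VI. A localization estimate is proved in the Appendix.

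\section{Model and quench dynamics}

We consider one particle on the infinite chain,
\begin{equation}
H(\Delta)=-\sum_n(c_n^\dagger c_{n+1}+\mathrm{h.c.})-\Delta\sum_n\cos2\pi(x+n\alpha)\,c_n^\dagger c_n .
\end{equation}
The sign of the potential differs from that of Ref.~\cite{Yang} by a shift of $x$. Write $\|\cdot\|$ for the distance of a real number to $\Z$, and $\|\cdot\|_p$ for the $\ell^p$ norm. The frequency is Diophantine: $\|l\alpha\|\ge c_\alpha|l|^{-\tau}$ for all $l\ne0$, with $0<c_\alpha\le1\le\tau$. This includes $\alpha=(\sqrt5-1)/2$.

The system starts in an eigenstate of $H(\Delta_i)$ and evolves with $H(\Delta_f)$. Both strengths are positive and finite, $\Delta_i\ne2$ and $\Delta_f\ne\Delta_i$. The return amplitude is $G(t)$ and the echo is $L(t)=|G(t)|^2$. Following Ref.~\cite{Yang}, we measure how often the echo is small by
\begin{equation}
m(\epsilon)=\lim_{T\to\infty}\frac1T\,\big|\{t\in[0,T]:L(t)\le\epsilon\}\big| .
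\end{equation}

Both phases can be treated together. Define on $\ell^2(\Z)$
\begin{equation}
(h_{\lambda,\theta}u)(n)=-u(n+1)-u(n-1)-2\lambda\cos2\pi(\theta+n\alpha)\,u(n).
\end{equation}
If $\Delta_i>2$, then $H(\Delta)=h_{\Delta/2,x}$ and we put $\lambda=\Delta/2$. If $\Delta_i<2$, the initial state is a Bloch wave of wave vector $2\pi\theta$,
\begin{equation}\label{bloch}
\xi(n)=e^{2\pi in\theta}F(x+n\alpha),\qquad F(x)=\sum_l u(l)e^{2\pi ilx}.
\end{equation}
On the coefficients $u$, the operator $H(\Delta)$ acts as $(\Delta/2)h_{2/\Delta,\theta}$. Since $x+n\alpha$ is equidistributed, the overlap per site of two such waves is the scalar product of their coefficients. In this case we put $\lambda=2/\Delta$ and absorb the factor $\Delta_f/2$ into $t$. In both cases
\begin{equation}\label{G}
G(t)=\langle u,e^{-ith_{\lambda_f,\theta}}u\rangle ,
\end{equation}
where $u$ is a normalized eigenvector of $h_{\lambda_i,\theta}$ and $\lambda_i>1$. The quench stays within one phase exactly when $\lambda_f>1$.

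Call $\theta$ Diophantine if $\|2\theta+l\alpha\|\ge\kappa(1+|l|)^{-A}$ for all $l\in\Z$, with some $\kappa>0$ and $A\ge1$. Almost every $\theta$ is Diophantine. We use the following known results.

(K1) The spectrum $\Sigma_\lambda$ and the integrated density of states $\IDS_\lambda$ do not depend on $\theta$, and $\IDS_\lambda(E)=\IDS_{1/\lambda}(E/\lambda)$. The function $\IDS_\lambda$ is continuous, and is locally constant precisely off $\Sigma_\lambda$. For $\lambda\ne1$ its values on the gaps are exactly the numbers in $(\alpha\Z+\Z)\cap(0,1)$ \cite{AJ}. For $\lambda>1$ the Lyapunov exponent is continuous and equals $\gamma=\ln\lambda$ on $\Sigma_\lambda$ \cite{BJ}. For each $\eta>0$, transfer matrices over $\ell$ sites then have norm at most $C_\eta e^{(\gamma+\eta)\ell}$, uniformly in $\theta$ and $E\in\Sigma_\lambda$ \cite{AJ}.

(K2) Let $\lambda>1$, and let $\theta$ be Diophantine \cite{J99} or zero \cite{Liu}. Then $h_{\lambda,\theta}$ has an orthonormal basis of real eigenvectors with simple eigenvalues. Each obeys $[\varphi(n)^2+\varphi(n+1)^2]^{1/2}=e^{-\gamma|n|+o(|n|)}$.

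(K3) For every $\theta$, the spectrum is purely absolutely continuous if $\lambda<1$ \cite{AJ}, and there are no eigenvalues if $\lambda=1$ \cite{J21}.

(K4) For $\lambda>1$ the set $\Sigma_\lambda$ is homogeneous in the sense of Carleson \cite{LYZZ}. Hence the maxima of its potential-theoretic Green function over the gaps have a finite sum \cite{JM}.

Quenches that leave the initial phase are settled by (K3). If $\lambda_f<1$, the Riemann-Lebesgue lemma gives $L(t)\to0$. If $\lambda_f=1$, Wiener's theorem shows that the time average of $L$ vanishes. Therefore
\begin{equation}\label{cross}
m(\epsilon)=1\quad\text{for all }\epsilon>0\qquad(\lambda_f\le1).
\end{equation}

For the remaining quenches we need to label the eigenstates. When $2\theta\notin\alpha\Z+\Z$, let $e_\lambda(\theta)$ be the unique solution of $\IDS_\lambda(e)=2\|\theta\|$. The next lemma is a known form of Aubry duality \cite{AJ,JK}. We include a short proof because we need both parts.

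\stmt{Lemma 1}{Let $\lambda>1$. (a) If $\theta$ is Diophantine, every normalized real eigenvector $\varphi$ of $h_{\lambda,\theta}$ satisfies
\[
v(\varphi):=\sum_l\varphi(l)^2\sin2\pi(\theta+l\alpha)\ne0 .
\]
(b) For almost every $\theta$, the eigenvalues of $h_{\lambda,\theta}$ are exactly the numbers $e_\lambda(\theta+n\alpha)$, $n\in\Z$.}

Let $E$ be the eigenvalue and form $\xi$ and $F$ from $\varphi$ as in Eq.~(\ref{bloch}). Then $h_{1/\lambda,x}\xi=(E/\lambda)\xi$ for every $x$. By current conservation, $\mathrm{Im}[e^{2\pi i\theta}F(x+\alpha)F(x)^*]$ is invariant under $x\to x+\alpha$. It is thus constant, and integration shows that it equals $v(\varphi)$. If it vanished, $F/F^*$ would be an eigenfunction of the rotation with eigenvalue $e^{-4\pi i\theta}$, forcing $2\theta\in\alpha\Z+\Z$. This proves (a).

It follows that $F$ has no real zeros, and that the phase increments of $\xi$ lie all in $(0,\pi)$ or all in $(-\pi,0)$. If $F$ has winding number $n$, the mean increment is $2\pi(\theta+n\alpha)$ modulo $2\pi$. So $\mathrm{Re}\,\xi$ has $2\|\theta+n\alpha\|$ sign changes per site, and Sturm's oscillation theorem gives $E=e_\lambda(\theta+n\alpha)$. Now let $\Pi_\theta$ be the spectral projection of $h_{\lambda,\theta}$ on the point $e_\lambda(\theta)$. It is measurable in $\theta$ and has rank at most one. Completeness and translation covariance give $\sum_n\langle-n|\Pi_{\theta+n\alpha}|-n\rangle=1$. Integrating over $\theta$ yields $\int_0^1\mathrm{tr}\,\Pi_\theta\,d\theta=1$, so the rank is one almost everywhere. This proves (b).

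We denote by $u_\theta$ the eigenvector of $h_{\lambda_i,\theta}$ with eigenvalue $e_{\lambda_i}(\theta)$. The other eigenvectors are translates of $u_{\theta+n\alpha}$. By the ergodic theorem in the localized phase, and by the meaning of $\theta$ in the extended phase, the Lebesgue measure of a set of $\theta\in[0,1)$ is the corresponding fraction of initial eigenstates.

\section{Statistics of a general quench process}

From now on $\lambda_i,\lambda_f>1$. Let $\varphi_n$ and $E_n$ be the eigenvectors and eigenvalues of $h_{\lambda_f,\theta}$. Then
\begin{equation}
G(t)=\sum_np_ne^{-iE_nt},\qquad p_n=\langle\varphi_n,u\rangle^2,\qquad p_*=\max_np_n .
\end{equation}
The weights alone do not determine whether $G$ approaches zero, since commensurate energies could keep it on a closed curve that misses the origin. We first exclude this possibility.

\stmt{Theorem 1}{For every $\lambda>1$ and almost every $\theta$, the eigenvalues of $h_{\lambda,\theta}$ are linearly independent over the rationals.}

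Write $e=e_\lambda$. There are countably many possible relations. By Lemma 1 it suffices to show that, for each finitely supported integer sequence $(r_n)\ne0$, the set
\[
Z=\Big\{\theta:\sum_nr_n\,e(\theta+n\alpha)=0\Big\}
\]
has measure zero. The function $e$ jumps on a dense set, but it is the boundary value of an analytic function. Consider, for $\mathrm{Im}\,z>0$,
\begin{equation}
w(z)=\frac{i}{2\pi}\Big[\int\ln(E-z)\,d\IDS_\lambda(E)-\ln\lambda\Big],\qquad-\pi<\arg(E-z)<0 .
\end{equation}
By the Thouless formula and (K1), $2\pi\,\mathrm{Im}\,w$ is the Green function of $\Sigma_\lambda$ with pole at infinity. The map $w$ is continuous up to the real axis, where $\mathrm{Re}\,w=\IDS_\lambda/2$. It is the Marchenko-Ostrovskii map \cite{MO}: it sends the upper half-plane conformally onto the half-strip $0<\mathrm{Re}\,w<1/2$, $\mathrm{Im}\,w>0$, with one vertical slit removed for each gap. The slits stand on the real axis, and by (K4) their heights are summable.

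The inverse map $z(w)$ is real on the two vertical sides of the half-strip. By reflection it extends to a function of period one on the upper half-plane minus slits. If $2\theta\notin\alpha\Z+\Z$, any limit point of $z(w)$ as $w\to\theta$ is real and solves $\IDS_\lambda=2\|\theta\|$. Hence $z(w)\to e(\theta)$. Thus
\[
\Psi(w)=\sum_nr_n\,z(w+n\alpha)
\]
is analytic in a connected domain $\Omega$, the upper half-plane minus slits with bases $x_\nu$ and heights $y_\nu$. The sum of the $y_\nu$ over one period is finite.

Suppose $|Z|>0$. For small $c>0$ there is a closed periodic set $Z'\subset Z$ of positive measure that avoids all intervals $[x_\nu-cy_\nu,x_\nu+cy_\nu]$. The domain $\{x+iy:\ cy>\mathrm{dist}(x,Z')\}$ lies in $\Omega$ and has a Lipschitz boundary containing $Z'$. The function $\Psi$ tends to zero at every point of $Z'$. The Luzin-Privalov uniqueness theorem \cite{Pom} states that an analytic function in a domain with rectifiable boundary vanishes identically if it has nontangential limit zero on a set of positive length. Applied to a bounded piece of our domain, it gives $\Psi\equiv0$ on $\Omega$.

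The relation therefore holds for almost every $\theta$, and the Fourier coefficients of $e$ satisfy
\[
\hat e(l)\sum_nr_n\,(e^{2\pi il\alpha})^n=0\qquad(l\in\Z).
\]
The points $e^{2\pi il\alpha}$ are distinct, so the sum vanishes for only finitely many $l$. Then $e$ agrees almost everywhere with a trigonometric polynomial. This is impossible, because $e$ is monotone on $(0,1/2)$ and jumps across every gap. Theorem 1 follows.

We can now give the distribution of the echo.

\stmt{Theorem 2}{Let $\lambda_i,\lambda_f>1$ be distinct. For almost every $\theta$, the echo of $u_\theta$ satisfies
\begin{gather}
\inf_{t\ge0}L(t)=\liminf_{t\to\infty}L(t)=[\max(2p_*-1,0)]^2,\label{inf}\\
m(\epsilon)=\sqrt\epsilon\int_0^\infty J_1(\sqrt\epsilon\,r)\prod_nJ_0(p_nr)\,dr=K\epsilon+O(\epsilon^2),\label{law}
\end{gather}
where $J_0,J_1$ are Bessel functions and $K=\frac12\int_0^\infty r\prod_nJ_0(p_nr)\,dr$. Moreover, $K>0$ if and only if $p_*<1/2$.}

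First, infinitely many $p_n$ are nonzero. Otherwise $u$ would be a finite combination of the $\varphi_n$, and would decay at least at the rate $\gamma_f=\ln\lambda_f$. Each $\varphi_n$ in the combination would be a polynomial in $h_{\lambda_f,\theta}$ applied to $u$, and would decay at least at the rate $\gamma_i=\ln\lambda_i$. By (K2) this forces $\lambda_i=\lambda_f$.

By Theorem 1 and the Kronecker-Weyl theorem, any finitely many of the phases $E_nt$ are jointly equidistributed. The tail of the series for $G$ is uniformly small. Hence the long-time distribution of $G(t)$ is that of the planar random walk
\[
X=\sum_np_ne^{i\omega_n},
\]
with independent uniform angles $\omega_n$. Also, for every $T$ the closure of $\{G(t):t\ge T\}$ is the support of $X$. By the polygon inequality, this support is the annulus $\max(2p_*-1,0)\le|X|\le1$. This gives Eq.~(\ref{inf}).

The characteristic function of $X$ is $\prod_nJ_0(p_nr)$. It has infinitely many nontrivial factors, so it decays faster than any power of $r$. Thus $X$ has a smooth radial density $\rho$. Fourier inversion gives Kluyver's formula \cite{Kl}, which is Eq.~(\ref{law}), with $K=\pi\rho(0)$.

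If $p_*\ge1/2$, remove the longest step. The rest of the walk has a continuous density that vanishes outside the open disk of radius $1-p_*\le p_*$, so $\rho(0)=0$. If $p_*<1/2$, let $p\ge p'\ge p''$ be the three largest weights, and let $Y$ be the walk without its two longest steps. The support of $|Y|$ is $[\max(2p''-S,0),S]$ with $S=1-p-p'$. Since $S>p-p'$ and $2p''-S\le p''<p+p'$, the variable $Y$ lies with positive probability in the annulus $p-p'<|Y|<p+p'$. There the sum of the two longest steps has a positive continuous density. Fatou's lemma gives $\rho(0)>0$, which completes the proof.

Equations (\ref{cross}) and (\ref{law}) give an exact signature of the transition. For every quench and almost every initial eigenstate,
\begin{equation}\label{order}
\lim_{\epsilon\to0}m(\epsilon)=\begin{cases}0,&\Delta_f\text{ lies in the phase of }\Delta_i,\\1,&\text{otherwise.}\end{cases}
\end{equation}
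The positive lower bound, in contrast, is lost at $p_*=1/2$. This always happens before the critical point is reached, because for fixed $\theta$ and $u$,
\begin{equation}\label{crit}
p_*\to0\qquad\text{as }\lambda_f\downarrow1 .
\end{equation}
Indeed, $p_*$ is the largest atom of the spectral measure of $u$, and these measures converge weakly to the one at $\lambda_f=1$. Atoms with mass bounded below would produce an atom in the limit, contrary to (K3). By dominated convergence, the fraction of eigenstates with $\inf L=0$ tends to one as $\Delta_f\to2$ from inside the initial phase.

\section{An arbitrarily weak quench}

We now show that no proximity to the critical point is needed.

\stmt{Theorem 3}{Let $\lambda_i,\lambda_f>1$ be distinct, let $\delta>0$, and let $\mathcal I$ be an open interval that meets $\Sigma_{\lambda_i}$. The set of $\theta$ for which $e_{\lambda_i}(\theta)\in\mathcal I$ and $u_\theta$ has $p_*<\delta$ has positive measure.}

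Take $\delta\le1/2$. By Theorem 2, a positive fraction of the eigenstates in $\mathcal I$ then have $\inf L=0$ and $m(\epsilon)\sim K\epsilon$ with $K>0$. Their time-averaged echo is $\sum_np_n^2<\delta$, so it can also be made as small as we please.

The mechanism is as follows. If $2\theta+k\alpha$ is close to an integer, the potential is nearly symmetric about $k/2$, and a state near the origin has a mirror image near $k$. The two hybridize when their detuning is below the tunnelling amplitude, which is about $\lambda^{-k}$. For large $k$ there is a wide range of detunings at which they hybridize for one of $\lambda_i,\lambda_f$ and not for the other.

To make this precise, fix $s>0$, $\kappa>0$ and $A\ge1$. For even $k>0$, call $\theta$ \emph{$k$-resonant} if
\begin{equation}\label{res}
\begin{gathered}
2\theta+k\alpha\equiv d\pmod1,\qquad e^{-sk}\le|d|\le2e^{-sk},\\
\|2\theta+l\alpha\|\ge\kappa(1+|l|)^{-A}\quad\text{for all }l\ne k .
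\end{gathered}
\end{equation}
Such a $\theta$ is itself Diophantine, with a smaller constant. Put $(R\psi)(n)=\psi(k-n)$ and $D(n)=\min(|n|,|n-k|)$. Then $Rh_{\lambda,\theta}R=h_{\lambda,\theta-d}$. For large $k$ the phase $\theta-d$ is again $k$-resonant, with $3^{-A}\kappa$ in place of $\kappa$. For $|l|<k$ this holds because $d$ is exponentially small, and for $|l|\ge k$ because $\|2(\theta-d)+l\alpha\|=\|2\theta+(2k-l)\alpha\|$.

We also recall that the discrepancy of $\ell$ consecutive multiples of $\alpha$, or of $2\alpha$, is $O(\ell^{-2\sigma})$ for some $0<\sigma<1/2$ \cite{KN}.

\stmt{Lemma 2}{Let $\theta_0$ be Diophantine and $s>0$. There are $\kappa$, $A$, even integers $k_j\to\infty$, and sets $\Theta_j$ of positive measure consisting of $k_j$-resonant phases, such that $\sup_{\theta\in\Theta_j}|\theta-\theta_0|\to0$.}

Let $\kappa_0,A_0$ be the constants of $\theta_0$. The discrepancy bound provides arbitrarily large even $k$ with $\|2\theta_0+k\alpha\|\le k^{-\sigma}$. Within $k^{-\sigma}$ of $\theta_0$ there is then an interval of length $e^{-sk}/2$ on which the first line of Eq.~(\ref{res}) holds. We check the second line in three ranges, for large $k$.

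For $|l|\le k^{\sigma/2A_0}$, the bound for $\theta_0$ persists with $\kappa_0/2$. For $k^{\sigma/2A_0}<|l|\le e^{sk/2\tau}$ and $l\ne k$,
\[
\|2\theta+l\alpha\|\ge c_\alpha|l-k|^{-\tau}-|d|\ge\tfrac12c_\alpha|l-k|^{-\tau}\ge c\,|l|^{-2\tau A_0/\sigma},
\]
with $c>0$ independent of $k$. For $|l|>e^{sk/2\tau}$ we discard the phases with $\|2\theta+l\alpha\|<|l|^{-A}$. If $A>2\tau+1$, their total measure is $o(e^{-sk})$. Taking $A$ large and $\kappa$ small proves the lemma.

The next estimate confines eigenvectors to the two mirror sites. It is proved in the Appendix.

\stmt{Lemma 3}{Fix $\lambda>1$, $s$, $\kappa$, $A$, $M$ and $0<\eta<\gamma$. There is a constant $C$ such that the following holds for all large $k$ and all $k$-resonant $\theta$. If a normalized eigenvector $\psi$ of $h_{\lambda,\theta}$ satisfies $|\psi(n)|\le M(1+|n|)|\psi(y_0)|$ for all $n$ and some $|y_0|\le M$, then
\begin{equation}\label{decay}
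|\psi(n)|\le Ce^{-(\gamma-\eta)D(n)}\qquad(n\in\Z).
\end{equation}}

We can now decide when hybridization occurs. The threshold $s=\gamma$ is the one found in Ref.~\cite{JL}, and the case $s>\gamma$ uses the reflection argument of Refs.~\cite{JS,JL}.

\stmt{Lemma 4}{Let $\theta_j$ be $k_j$-resonant, with $k_j\to\infty$ and $\theta_j$ tending to a Diophantine phase $\theta_0$. Let $\psi_j$ be normalized real eigenvectors of $h_{\lambda,\theta_j}$ obeying Eq.~(\ref{decay}) with fixed $C$ and $\eta<\min(\gamma,|\gamma-s|)$. Along a subsequence,
\begin{equation}\label{two}
\|\psi_j-a\varphi-bR\varphi\|_2\to0,\qquad a^2+b^2=1,
\end{equation}
where $\varphi$ is a normalized real eigenvector of $h_{\lambda,\theta_0}$ whose eigenvalue is the limit of those of $\psi_j$. If $s<\gamma$ then $ab=0$, and if $s>\gamma$ then $a^2=b^2$.}

Pass to a subsequence along which the eigenvalues converge, and $\psi_j$ and $R\psi_j$ converge pointwise. Both limits are square-summable solutions of the same equation at phase $\theta_0$, so they are multiples $a\varphi$ and $b\varphi$ of one vector. Equation (\ref{two}) then follows from Eq.~(\ref{decay}).

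Drop the index $j$. Put $\chi=R\psi$, and let $V$ and $\tilde V$ be the potentials at phases $\theta$ and $\theta-d$. The Wronskian $W(n)=\psi(n)\chi(n+1)-\psi(n+1)\chi(n)$ satisfies $W(n)-W(n-1)=[\tilde V(n)-V(n)]\psi(n)\chi(n)$. Summing up to $c=k/2$ gives
\begin{equation}\label{wr}
\psi(c)[\psi(c-1)-\psi(c+1)]=\sum_{l\le c}[\tilde V(l)-V(l)]\,\psi(l)\chi(l).
\end{equation}

Suppose $s<\gamma$. The left side is $O(e^{-(\gamma-\eta)k})=o(d)$. We have $\tilde V(l)-V(l)=-4\pi\lambda d\sin2\pi(\theta+l\alpha)+O(d^2)$. By dominated convergence, the right side divided by $d$ tends to $-4\pi\lambda\,ab\,v(\varphi)$. Lemma 1(a) gives $ab=0$.

Suppose $s>\gamma$. The right side of Eq.~(\ref{wr}) is $O(d)$, so one factor on the left is $O(|d|^{1/2})$. If it is $\psi(c)$, take $\zeta=\psi+\chi$; the eigenvalue equation shows that $\zeta(c+1)=\psi(c+1)+\psi(c-1)$ is small as well. Otherwise take $\zeta=\psi-\chi$. In both cases $\zeta(c)$ and $\zeta(c+1)$ are $O(|d|^{1/2})$, and $\zeta$ solves the eigenvalue equation of $\psi$ up to a source that is uniformly $O(d)$. By (K1) and variation of constants, $\zeta(n)=O(|d|^{1/2}e^{(\gamma+\eta)k/2})\to0$ for each fixed $n$. Hence $a=\pm b$, and Lemma 4 is proved.

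We turn to the proof of Theorem 3. Choose $s$ strictly between $\gamma_i$ and $\gamma_f$, and $\eta$ small enough for Lemma 4 to apply to both couplings. Let $\theta_0$ be Diophantine, and let $u$ be a normalized real eigenvector of $h_{\lambda_i,\theta_0}$, with eigenvalue $E$ and largest weight $p_*(u)>0$. Take any sequence $\theta_j\in\Theta_j$ from Lemma 2. We claim that along a subsequence there are eigenvectors $\psi_j$ of $h_{\lambda_i,\theta_j}$, with eigenvalues tending to $E$, such that
\begin{equation}\label{half}
\limsup_jp_*(\psi_j)\le\tfrac12\,p_*(u).
\end{equation}
Here $p_*(\psi_j)$ refers to the eigenbasis of $h_{\lambda_f,\theta_j}$.

To find $\psi_j$, put $|\psi|_w^2=\sum_n\psi(n)^2/(1+|n|)^2$ and $r_j=\|(h_{\lambda_i,\theta_j}-E)u\|_2$, which tends to zero. The sum of $|\psi|_w^2$ over the eigenbasis of $h_{\lambda_i,\theta_j}$ is less than $3$. So the eigenvectors with $\langle\psi,u\rangle^2<|\psi|_w^2/12$ carry at most a quarter of the weight of $u$. Those with eigenvalue farther than $2r_j$ from $E$ also carry at most a quarter. The remaining family $\mathcal E_j$ carries at least half.

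Choose $M_0$ with $\sum_{|n|>M_0}(1+|n|)^2u(n)^2\le1/64$. For $\psi\in\mathcal E_j$, the Cauchy-Schwarz inequality gives
\[
\max_{|y|\le M_0}|\psi(y)|\ge\frac{|\psi|_w}{8\|u\|_1}.
\]
Since $|\psi(n)|\le(1+|n|)|\psi|_w$, Lemma 3 applies uniformly to $\mathcal E_j$. Its members are orthonormal, and each has half its weight on one common set of boundedly many sites. The size of $\mathcal E_j$ is therefore bounded, and some $\psi_j\in\mathcal E_j$ has $\langle\psi_j,u\rangle^2$ bounded below. By Lemma 4 and the simplicity of $E$, along a subsequence
\[
\psi_j=au+bRu+o(1).
\]

Now let $\chi_j$ be an eigenvector of $h_{\lambda_f,\theta_j}$ that attains $p_*(\psi_j)$. Consider any further subsequence on which this overlap has a positive limit. Then $|\chi_j|$ is bounded below at some site within a bounded distance of $0$ or of $k_j$. Lemma 3 applies to $\chi_j$ or to $R\chi_j$, and in either case $\chi_j$ obeys Eq.~(\ref{decay}). By Lemma 4 we may assume $\chi_j=a'\varphi+b'R\varphi+o(1)$, with $\varphi$ an eigenvector of $h_{\lambda_f,\theta_0}$. Thus
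\[
\langle\chi_j,\psi_j\rangle^2\to(aa'+bb')^2\langle\varphi,u\rangle^2 .
\]
Because $s$ lies between $\gamma_i$ and $\gamma_f$, one of the unit vectors $(a,b)$, $(a',b')$ lies on a coordinate axis and the other on a diagonal. So $(aa'+bb')^2=1/2$, which proves Eq.~(\ref{half}).

Suppose $E\in\mathcal I$. The sequence $\theta_j$ was arbitrary. Hence for large $j$, every $\theta\in\Theta_j$ admits an eigenvector with eigenvalue in $\mathcal I$ and largest weight at most $\frac23p_*(u)$. These phases are Diophantine, so the step can be repeated from any of them. By (K2), a starting eigenvalue in $\mathcal I$ exists. After finitely many steps we obtain a set of phases of positive measure, each admitting an eigenvector with eigenvalue in $\mathcal I$ and $p_*<\delta$. By Lemma 1(b), almost every such eigenvector is a translate of some $u_{\theta+n\alpha}$. Countably many translates of the set in Theorem 3 thus cover a set of positive measure, and the theorem follows.

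\section{Quench from the ground state}

Most of the numerical evidence in Ref.~\cite{Yang} concerns the ground state. It corresponds to the single value $\theta=0$, which the preceding theorems do not cover. In this section we assume that $e^{2\pi i\alpha}$ is transcendental. By the Gelfond-Schneider theorem this holds for every algebraic irrational $\alpha$, including the golden mean.

\stmt{Theorem 4}{There is a countable set $\mathcal C$ with the following properties. Let $\lambda_i,\lambda_f>1$ be distinct, with $\lambda_f\notin\mathcal C$, and start from the ground state. (a) The conclusions of Theorem 2 hold. In particular, $\inf L=0$ and $K>0$ whenever $\lambda_f$ is close enough to $1$, depending on $\lambda_i$. (b) If $p_*<1/2$, there are times $t_j\to\infty$ and couplings $\lambda_j$ between $\lambda_i$ and $\lambda_f$ such that the ground-state quench from $\lambda_j$ to $\lambda_f$ has $L(t_j)=0$.}

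We need one more known result.

(K5) Let $0<\mu<1$. At every gap edge of $\Sigma_\mu$, and at its bottom, the transfer-matrix cocycle is analytically conjugate to a constant parabolic matrix \cite{El,Puig,AJ}. Each such edge is a real analytic function of $\mu$, and the conjugacy can be chosen locally analytic in $\mu$ \cite{PS,LDZ}.

Put $\mu=1/\lambda$. At the bottom of $\Sigma_\mu$, (K5) provides a real solution $(\pm1)^nF(x+n\alpha)$, with $F$ analytic and periodic up to sign. No solution at this energy changes sign more than once, so the sign is $+$ and $F$ is periodic. The Fourier coefficients of $F$ form an eigenvector of $h_{\lambda,0}$ with eigenvalue $\min\Sigma_\lambda$. This is the ground state. By the Perron-Frobenius argument it can be taken positive, and hence it is even. By (K5) it is continuous in $\lambda$ in the $\ell^2$ norm.

Only even eigenvectors of $h_{\lambda_f,0}$ contribute to $G$. An even eigenvector of $h_{\lambda,0}$ with eigenvalue $E$ gives a real, even, analytic $F$, and $F(x+n\alpha)$ solves the equation for $h_{\mu,x}$ at energy $\mu E$. The vector $(F(x+\alpha),F(x))$ never vanishes. If its winding number is $\pm n$ with $n\ge0$, oscillation theory gives $\IDS_\mu(\mu E)=2\|n\alpha\|$. So $\mu E$ is the bottom of the spectrum if $n=0$, and otherwise an edge of the gap with this value of $\IDS_\mu$.

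The two edges of one gap cannot both arise in this way. Suppose they did, with functions $F$ and $\tilde F$, and put
\[
W(x)=F(x+\alpha)\tilde F(x)-F(x)\tilde F(x+\alpha).
\]
The difference $W(x)-W(x-\alpha)$ is a nonzero multiple of $F\tilde F$, so $W\not\equiv0$. Evenness gives $W(-\alpha-x)=-W(x)$. Hence the Wronskian $W(x+l\alpha)$ of the two solutions changes sign infinitely often in $l$. By renormalized oscillation theory \cite{Te}, this happens only if the spectral projection on the open interval between the two energies has infinite rank. That interval is a gap, which is a contradiction.

A rational relation among the even eigenvalues therefore has the form $\sum_{n\ge0}r_n\varepsilon_n(\mu)=0$, where $\varepsilon_n$ is one chosen edge with label $n$. The left side is analytic on $(0,1)$ by (K5). As $\mu\to0$ the operator tends in norm to the free one, so the left side tends to $-2\sum_nr_n\cos2\pi n\alpha$. This number is nonzero because $e^{2\pi i\alpha}$ is transcendental. Each relation thus holds for only countably many $\mu$, and there are countably many relations and choices of edges. Let $\mathcal C$ collect the exceptional couplings. For $\lambda_f\notin\mathcal C$ the proof of Theorem 2 applies unchanged, and Eq.~(\ref{crit}) completes part (a).

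For part (b) we follow the complex zeros of the amplitude, in the manner of the theory of almost periodic functions \cite{JT}. Let $E_0,E_1,\dots$ be the even eigenvalues of $h_{\lambda_f,0}$, with $E_0$ the lowest. Let $\lambda$ range over the closed interval $\mathcal J$ with endpoints $\lambda_i$ and $\lambda_f$, and let $p_n(\lambda)$ be the weights of the ground state at $\lambda$. Put
\[
g(t,\lambda)=\sum_{n\ge0}p_n(\lambda)\,e^{-i(E_n-E_0)t}.
\]
This function is entire in $t$ and jointly continuous. For real $t$, $|g|^2$ is the echo, and $g(t,\lambda_f)\equiv1$.

Positivity and continuity of the ground states give $c=\min_{\mathcal J}p_0>0$, and an $n_0$ with $\sum_{n>n_0}p_n<c/4$ on $\mathcal J$. By Kronecker's theorem there are real times $T_1<T_2<\dots\to\infty$ with $\cos[(E_n-E_0)T_l]\ge0$ for all $n\le n_0$. Then $\mathrm{Re}\,g>0$ on the half-lines $t=T_l-iy$, $y\ge0$, for all $\lambda\in\mathcal J$. The same holds on the line $\mathrm{Im}\,t=-Y$ if $Y$ is large. So in each rectangle $[T_l,T_{l+1}]-i[0,Y]$, a zero can reach the boundary only on the real side.

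At $\lambda=\lambda_i$ we have $p_*<1/2$. For small $y>0$, each of the numbers $p_ne^{-(E_n-E_0)y}$ is therefore still less than the sum of the others. So there are unimodular $z_n$, with $z_0=1$, such that the nonzero entire function $\sum_nz_np_ne^{-i(E_n-E_0)t}$ vanishes at $t=-iy$. By rational independence, this function is a locally uniform limit of translates $g(t+T,\lambda_i)$ along some sequence $T\to+\infty$. Hurwitz's theorem shows that infinitely many of the rectangles contain a zero of $g(\cdot,\lambda_i)$. None contains a zero of $g(\cdot,\lambda_f)$. By the argument principle, each of these rectangles has a zero on its real side for some $\lambda\in\mathcal J$. This proves (b).

\section{Conclusion}

We have obtained the long-time distribution of the Loschmidt echo of the AA model for every quench between finite nonzero potential strengths from a noncritical initial Hamiltonian, and for almost every initial eigenstate. Across the transition the echo is below any cutoff for almost all of the time, as Ref.~\cite{Yang} anticipated. Within a phase, a positive lower bound exists exactly when one post-quench eigenstate carries more than half of the initial state. This condition fails for a positive fraction of the eigenstates in every energy window, for any two distinct strengths. For the golden mean it also fails for the ground state before the critical point is reached, and exact zero points occur there. Zero points therefore do not characterize the localization-delocalization transition, whereas the limit in Eq.~(\ref{order}) does.

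Our results take the thermodynamic limit before the long-time limit. We have not estimated the fraction in Theorem 3 or the width of the window in Theorem 4. For a weak quench our construction uses distant resonances and hence very long times, so it is consistent with simulations that find a positive bound on a finite chain. Exact zero points are established at suitable initial strengths, and we do not claim them for a prescribed pair $(\Delta_i,\Delta_f)$.

\appendix
\section{Proof of Lemma 3}

We adapt the interpolation method of Jitomirskaya \cite{J99}. All error terms are uniform in $k$, $\theta$ and $\psi$. Let $E$ be the eigenvalue. For integers $c$ and $q\ge1$, put $\ell=8q-1$, and let $P_c$ be the determinant of $h_{\lambda,\theta}-E$ restricted to the $\ell$ sites $|n-c|<4q$. Determinants over intervals are entries of transfer matrices. So Cramer's rule and (K1) give, for $|y-c|<4q$ and any $\eta'>0$,
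\begin{equation}\label{cramer}
|P_c|\,|\psi(y)|\le C_{\eta'}e^{(\gamma+\eta')\ell}\sum_{z=c\pm4q}e^{-\gamma|z-y|}|\psi(z)| .
\end{equation}
Let $I_1=[y_0-3q,\,y_0+3q-1]$. For $c\in I_1$, both points $z$ are at distance at least $q$ from $y_0$. Taking $y=y_0$ and $\eta'=\gamma/32$, and using the hypothesis on $\psi$, we find for large $q$
\begin{equation}\label{small}
|P_c|\le e^{\gamma\ell-\gamma q/2}\qquad(c\in I_1).
\end{equation}

We need a standard bound on sine products. If $I'$ is an interval of at most $\ell$ integers with at most one point deleted, then for all real $x$
\begin{equation}\label{sine}
\prod_{n\in I'}|2\sin\pi(x+n\alpha)|\ge e^{-o(\ell)}\min_{n\in I'}\|x+n\alpha\| .
\end{equation}
To see this, put $f(x)=\ln\max(|2\sin\pi x|,c_\alpha\ell^{-\tau})$. By the Diophantine condition, the truncation changes at most one factor. The function $f$ has nonnegative integral and variation $O(\ln\ell)$. Koksma's inequality \cite{KN} and the discrepancy bound give $\sum_{n\in I'}f(x+n\alpha)\ge-o(\ell)$, and Eq.~(\ref{sine}) follows.

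Now take a site $y$ with $|y|$ large, and suppose first that $y\le k/2$ or $y\ge2k$. Choose
\[
q=\lceil|y|^{1/3}\rceil\ \text{ if }|y|\le k^2,\qquad q=\lceil|y|^{2/3}\rceil\ \text{ if }|y|>k^2 .
\]
Put $I_2=[y-2q,\,y-1]$. The set $I=I_1\cup I_2$ has $\ell+1$ points. For distinct $c,c'\in I$ we claim that
\begin{equation}\label{den}
\|(c-c')\alpha\|\ge e^{-o(q)},\qquad\|2\theta+(c+c')\alpha\|\ge e^{-o(q)} .
\end{equation}
Apart from the case $c+c'=k$, both quantities are bounded below by an inverse power of $|y|$. If $|y|\le k^2$, that case does not occur. Indeed $q=O(k^{2/3})$, so two points of $I_1$ sum to less than $k$. A sum involving a point of $I_2$ is below $k$ when $y\le k/2$, and above $k$ when $y\ge2k$. If $|y|>k^2$, then $|d|\ge e^{-s|y|^{1/2}}=e^{-o(q)}$. This proves Eq.~(\ref{den}).

By reflection of the interval about its center, $P_c=Q(X_c)$, where $X_c=2\cos2\pi(\theta+c\alpha)$ and $Q$ is a polynomial of degree $\ell$ that does not depend on $c$. Its leading coefficient is $(-\lambda)^\ell$. We have
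\[
|X_c-X_{c'}|=|2\sin\pi(c-c')\alpha|\;|2\sin\pi(2\theta+(c+c')\alpha)| .
\]
Equations (\ref{sine}) and (\ref{den}) give $\prod_{c'\ne c}|X_c-X_{c'}|\ge e^{-o(q)}$ for every $c\in I$. Lagrange's formula for the leading coefficient then yields
\[
e^{\gamma\ell}\le\sum_{c\in I}\frac{|P_c|}{\prod_{c'\ne c}|X_c-X_{c'}|}\le e^{o(q)}\max_{c\in I}|P_c| .
\]
By Eq.~(\ref{small}) the maximum is not attained in $I_1$. So some $c$ with $|c-y|\le2q$ has
\begin{equation}\label{large}
|P_c|\ge e^{\gamma\ell-o(q)} .
\end{equation}

Next suppose $k/2<y<2k$, with $D(y)$ large. Apply the result just obtained to $k-y$, which lies in $(-k,k/2)$, and reflect the interval. Reflection replaces $\theta$ by $\theta-d$, and so changes the determinant by at most $|d|e^{O(\ell)}$. This is negligible because $\ell=O(k^{1/3})$. Hence Eq.~(\ref{large}) again holds for some $c$ with $|c-y|\le2q$.

In all cases the points $z=c\pm4q$ are at distance at least $2q$ from $y$. Insert Eq.~(\ref{large}) into Eq.~(\ref{cramer}) with $\eta'=\eta/8$. We obtain a constant $D_0$ such that for every $y$ with $D(y)\ge D_0$ there is a $z\ne y$ with
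\[
|\psi(y)|\le e^{-(\gamma-\eta)|z-y|}\,|\psi(z)| .
\]
Iterate this inequality, using $|\psi|\le1$. If the chain of sites never stops, then $\psi(y)=0$. Otherwise it stops at a site with $D<D_0$, after a total length of at least $D(y)-D_0$. This proves Eq.~(\ref{decay}) with $C=e^{\gamma D_0}$.

\end{document}
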